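\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
\newcommand{\sL}{\mathcal L}
\newcommand{\sO}{\mathcal O}
\newcommand{\sW}{\mathcal W}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\oH}{H}
\DeclareMathOperator{\Psef}{Psef}
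\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\disc}{disc}

\title{On the cone of surfaces of a special cubic fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the pseudoeffective cone of surfaces of a very general special cubic fourfold of discriminant $d$. We determine the slopes of its two boundary rays up to a bounded error for all $d$, and exactly for infinitely many $d$. We use this to show that every nef class of codimension two is pseudoeffective if and only if $d=8$, $12$ or $20$.
\end{abstract}

\keywords{Cubic fourfolds, pseudoeffective cycles, nef cycles, period map, degenerations}

\maketitle

\tableofcontents

\section*{Introduction}

The cones of curves and of divisors of a projective variety govern a large part of its geometry. Much less is known about cycles of intermediate dimension, starting with surfaces in a fourfold $X$. One has the \emph{pseudoeffective cone} $\Psef^2(X)$, which is the closed cone spanned by the numerical classes of surfaces, and its dual, the \emph{nef cone} $\Nef^2(X)$. Grothendieck asked in 1964 whether nef classes are always pseudoeffective. Debarre, Ein, Lazarsfeld and Voisin found counterexamples on abelian varieties and posed the problem of finding others (\cite[Problem~6.12]{DELV}). Ottem then showed that the variety of lines of a very general cubic fourfold is one (\cite{Ottem}).

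This paper is about the cubic fourfolds themselves. Let $X\subset\P^5$ be a smooth cubic with hyperplane class $h$. The cubics containing a surface whose class is not a multiple of $h^2$ form the Hassett divisors $\sC_d$, indexed by the integers $d>6$ with $d\equiv0,2\pmod 6$ (\cite{Hassett}). If $X$ is very general in $\sC_d$, then its lattice of Hodge classes of degree four has a basis $h^2,\gamma$. The cone $\Psef^2(X)$ is therefore described by the two real numbers $\eps(\gamma)$ and $\eps(-\gamma)$, where
\[
\eps(\gamma)=\inf\{\deg z\mid z\in\gamma+\R h^2\text{ is pseudoeffective}\}.
\]
The variety of lines $F$ of $X$ gives some information on them:
\begin{itemize}
\item curves in $F$ sweep out ruled surfaces in $X$, and it follows that $\eps(\gamma)\leq\sqrt{2d}$;
\item the lines meeting a surface give an effective divisor class on $F$, but this constraint never yields more than $\eps(\gamma)\geq\sqrt{d/2}$.
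\end{itemize}
Ruled surfaces were studied from this point of view by Hassett and Tschinkel (\cite[Section~7]{HT}, see also \cite{GvG}), and the cone of curves of $F$ is known by \cite{BHT,Mongardi}. We recall what we need in Section~\ref{section:surfaces}. Many other surfaces have been constructed for small $d$ (see for example \cite{Hassett,Nuer}). Such constructions bound the cone from the inside, and do not answer the following question.

\begin{center}
\underline{{\bf Q}}: When is a class of codimension two on $X$ pseudoeffective?
\end{center}

Our first aim is to bound the cone from the outside. In Theorem~\ref{thm:cone} we prove an inequality which implies
\[
\sqrt{2d-12}-\tfrac32<\eps(\gamma)\leq\sqrt{2d}
\]
for every $d$. Thus ruled surfaces asymptotically account for the whole cone. For infinitely many $d$ our inequality is optimal and gives both cones exactly (Corollary~\ref{cor:exact}). We do not obtain the exact value of $\eps(\gamma)$ for every $d$, and ruled surfaces alone do not always compute it (Example~\ref{example:Veronese}).

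The bound is strong enough to address Grothendieck's question for these fourfolds.

\begin{center}
\underline{{\bf Q}}: When is every nef class of codimension two on $X$ pseudoeffective?
\end{center}

Theorem~\ref{thm:nef} answers it for every discriminant:
\begin{center}
\emph{This happens if and only if $d=8$, $12$ or $20$.}
\end{center}
For all other $d$, the cone $\Psef^2(X)$ is strictly contained in $\Nef^2(X)$, and any two surfaces in $X$ meet. The examples of \cite{DELV,Ottem} have trivial canonical class, whereas these are Fano hypersurfaces of Picard number one. They include the very general Pfaffian cubic, which is rational.

The main construction is in Section~\ref{section:plane}. We use the period map to specialise $X$ to a cubic containing a plane $P$, in a position prescribed by a rank three lattice. The class $h^2-P$ is non-negative on all surfaces of the special cubic except $P$. Blowing up $P$ in the total space of the family adds a component to the special fibre, and we show that $h^2-P$ then has an extension that is nef on both components. Specialisation of effective cycles is also the tool of \cite{Ottem}, and redistributing a class among the components of a special fibre is familiar from the work of Ciliberto and Miranda on plane curves (\cite{CM}). To control the new component we use a torus action, as in \cite{Hirschowitz}. Pfaffian cubics are a borderline case and need a further argument, based on the Hodge index theorem.

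\section{Surfaces in a special cubic fourfold}\label{section:surfaces}

We work over $\C$. A point is \emph{very general} if it lies outside a countable union of proper closed analytic subsets.

\subsection{Lattices and periods}
Let $X$ be a smooth cubic fourfold. The lattice $\Lambda=\oH^4(X,\Z)$ is unimodular of signature $(21,2)$, the class $h^2$ has square $3$, and its orthogonal complement is even. For $z\in\Lambda_\R$ we put
\[
\deg z=z\cdot h^2\qquad\text{and}\qquad\disc z=3z^2-(\deg z)^2.
\]
The lattice $A(X)\subset\Lambda$ of Hodge classes is positive definite. Since the Hodge conjecture holds for $X$ (\cite{Zucker}), $A(X)_\R$ is the space of numerical classes of codimension two.

A \emph{marking of discriminant $d$} is a class $\gamma\in A(X)$, taken modulo $\Z h^2$, such that $\disc\gamma=d$ and $\Z h^2+\Z\gamma$ is primitive in $\Lambda$. Note that $d\equiv-(\deg\gamma)^2\pmod 3$.

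\begin{theorem}[{\cite[Theorem~1.0.1, Proposition~3.2.4, Section~5.2]{Hassett}}]\label{thm:Hassett}
Let $d>6$ and $d\equiv0,2\pmod6$. The cubics admitting a marking of discriminant $d$ form an irreducible divisor $\sC_d$, whose very general member has $A(X)=\Z h^2\oplus\Z\gamma$. The marked cubics $(X,\gamma)$ of discriminant $d$ with a given value of $\deg\gamma$ modulo $3$ form an irreducible family.
\end{theorem}

Given a marking $\gamma$, we write $(e,n)$ for the class of degree $e$ in $n\gamma+\R h^2$. Then
\begin{equation}\label{eqn:pairing}
(e,n)\cdot(e',n')=\tfrac13(ee'+dnn').
\end{equation}
If $X$ is very general in $\sC_d$, the cone $\Psef^2(X)$ is spanned by $(\eps(\gamma),1)$ and $(\eps(-\gamma),-1)$.

Let $\Omega$ be the period domain of cubic fourfolds.

\begin{theorem}[{\cite[Sections~3 and~4]{Voisin}, \cite[Theorem~1.1]{Laza}, \cite{Looijenga}}]\label{thm:periods}
\leavevmode
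\begin{enumerate}
\item A point of $\Omega$ is the period of a smooth cubic fourfold if and only if it has no integral Hodge class of discriminant $2$ or $6$.
\item On a smooth cubic fourfold, an integral Hodge class of degree $1$ and square $3$ is the class of a plane.
\item Let $f_0$ be the equation of a cubic that is smooth or has a single node. Let $B$ be a small ball around $f_0$ in the space of cubic forms or, in the nodal case, its double cover branched along the discriminant. The cohomology of the smooth fibres over $B$ has trivial monodromy, and the period map extends to an open holomorphic map $B\to\Omega$. In the nodal case the vanishing cycle $\delta$ has degree $0$ and square $2$, and it is a Hodge class along the ramification divisor.
\end{enumerate}
\end{theorem}

We will use the following standard fact several times (cf.\ \cite[Section~1.2]{Ottem}).

\begin{lemma}\label{lemma:specialise}
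Let $\sY\to T$ be a projective morphism, with $T$ an irreducible complex space. Every surface in a very general fibre belongs to a flat family of subschemes of the fibres, whose parameter space is irreducible and surjects onto $T$. In particular, it specialises to an effective cycle in every fibre.
\end{lemma}
\begin{proof}
The relative Hilbert scheme has countably many irreducible components, each proper over $T$. It suffices to avoid the images of those that do not surject onto $T$.
\end{proof}

\subsection{Ruled surfaces}
Let $F$ be the variety of lines of $X$, let $g$ be its Pl\"ucker class and let $q_F$ be the Beauville--Bogomolov form. By \cite{BD}, the universal line induces an isomorphism of Hodge structures $\alpha\colon\oH^4(X,\Z)\to\oH^2(F,\Z)$, up to a Tate twist, such that
\begin{equation}\label{eqn:BD}
\alpha(h^2)=g\qquad\text{and}\qquad q_F(\alpha z,\alpha z')=\deg z\,\deg z'-z\cdot z'.
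\end{equation}

\begin{theorem}[{\cite{BHT,Mongardi}, see \cite[Theorem~5.1]{DM}}]\label{thm:ample}
Consider the classes in $\Pic(F)$ of square $-2$, and those of square $-10$ and divisibility $2$. The ample cone of $F$ is a connected component of the complement, in the positive cone, of the hyperplanes orthogonal to these classes.
\end{theorem}

The next statement is a formal consequence of these results.

\begin{proposition}\label{prop:ruled}
Let $X$ be very general in $\sC_d$, with marking $\gamma$.
\begin{enumerate}
\item We have $\eps(\gamma)\leq\sqrt{2d}$.
\item If $e$ is a positive integer with $e\equiv\deg\gamma\pmod3$ and $2d-e^2\in\{12,15\}$, then $\eps(\gamma)\leq e$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $z\in A(X)_\R$, let $R_z$ be the curve class on $F$ defined by $R_z\cdot\alpha(z')=z\cdot z'$. The transpose of $\alpha$ sends $R_z$ to $z$, and it sends a curve to the effective cycle swept out by its lines. By Kleiman's duality, $z$ is therefore pseudoeffective whenever $R_z$ is non-negative on the ample cone of $F$.

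If $\alpha(e',n')$ is ample, then $e'>0$ and $dn'^2<2e'^2$ by (\ref{eqn:BD}). By (\ref{eqn:pairing}) this gives $(\sqrt{2d},1)\cdot(e',n')>0$, which proves (1).

In (2) the class $z=(e,1)$ is integral. The form $q_F$ identifies $R_z$ with $\frac e2g-\alpha(z)$, whose square is $(e^2-2d)/6$. If $2d-e^2=12$, then $e$ is even and $R_z$ is an integral divisor class of square $-2$. If $2d-e^2=15$, then $2R_z$ has square $-10$ and divisibility $2$. In both cases $R_z$ vanishes nowhere on the ample cone, by Theorem~\ref{thm:ample}. It is positive there because $R_z\cdot g=e$.
\end{proof}

\section{Cubic fourfolds containing a plane}\label{section:plane}

Let $x_1,x_2,x_3,y_1,y_2,y_3$ be coordinates on $\P^5$ and let $P$ be the plane $\{x_1=x_2=x_3=0\}$, with ideal $I$. For a triple $q=(q_1,q_2,q_3)$ of quadratic forms in $y$, we consider the affine space of cubic forms
\[
\sA_q=x_1q_1+x_2q_2+x_3q_3+(I^2)_3.
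\]
Every cubic form vanishing on $P$ belongs to a unique $\sA_q$. It defines a cubic that is smooth along $P$ if and only if the $q_i$ have no common zero on $P$.

Let $X_0$ be such a cubic and put $Q=h^2-P$. Let $\pi\colon X'\to X_0$ be the blow-up of $P$, with exceptional divisor $E$. The class $D=h-E$ is nef, since it defines the quadric fibration $X'\to\P^2$. The normal bundle of $P$ in $X_0$ has trivial determinant, so that $\pi^*P=-E^2$ and
\begin{equation}\label{eqn:Q}
\pi^*Q=D^2+2hE.
\end{equation}
It follows that $Q\cdot\Sigma\geq0$ for every irreducible surface $\Sigma\neq P$. On the other hand, $Q\cdot P=-2$. Our goal is to remove this exception by deforming $X_0$ in a direction along which $P$ does not deform.

\subsection{A nef class on a projective bundle}
Suppose that the $q_i$ have no common zero and that $y_1y_2y_3$ is not in the ideal they generate. The $q_i$ form a regular sequence and have no linear syzygies, so
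\begin{equation}\label{eqn:basis}
\text{the nine forms $y_kq_i$ and $y_1y_2y_3$ are a basis of the cubic forms in $y$.}
\end{equation}
Define a vector bundle $N_q$ of rank three on $P$ by
\[
0\longrightarrow N_q\longrightarrow\sO(1)^{\oplus3}\oplus\sO\xrightarrow{\ (q_1,\,q_2,\,q_3,\,y_1y_2y_3)\ }\sO(3)\longrightarrow0.
\]
By (\ref{eqn:basis}) we have $\oH^0(P,N_q)=0$. Let $W_q\to P$ be the bundle of lines in $N_q$, and let $\xi$ be the first Chern class of the dual of the tautological subbundle. We say that $q$ is \emph{good} if it satisfies the two assumptions above and the class $h(\xi-h)$ is nef on $W_q$.

\begin{lemma}\label{lemma:good}
A very general triple $q$ is good.
\end{lemma}
\begin{proof}
The two assumptions define a Zariski open set of triples, over which the $W_q$ form a smooth projective family. By Lemma~\ref{lemma:specialise} it is enough to show that $q=(y_1^2,y_2^2,y_3^2)$ is good.

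In this case $W_q$ is the set of $(y,x,t)$ with $y\neq0$, $(x,t)\neq0$ and
\[
x_1y_1^2+x_2y_2^2+x_3y_3^2+ty_1y_2y_3=0,
\]
modulo the relation $(y,x,t)\sim(\lambda y,\lambda\mu x,\mu t)$. The group $(\C^*)^3$ acts on it by
\[
y_i\mapsto a_iy_i,\qquad x_i\mapsto a_i^{-2}x_i,\qquad t\mapsto(a_1a_2a_3)^{-1}t.
\]
The diagonal subgroup acts trivially, so we get a lift to $W_q$ of the action of the two-dimensional torus of $P$. By Borel's fixed point theorem on the Chow variety, every effective cycle is numerically equivalent to an effective cycle with invariant components (\cite{Hirschowitz}). So let $\Sigma\subset W_q$ be an invariant irreducible surface.

If $\Sigma$ does not dominate $P$, then $h\cdot\Sigma$ is represented by an effective cycle, possibly zero, contained in fibres of $W_q\to P$. Hence $h\xi\cdot\Sigma\geq0=h^2\cdot\Sigma$.

If $\Sigma$ dominates $P$, then it is the closure of an orbit that maps isomorphically onto the open orbit of $P$. Thus $h^2\cdot\Sigma=1$ and $\Sigma$ is a section outside a finite set. This section is given by a non-zero map $\sO(-k)\to N_q$, and restricting to a general line we find $h\xi\cdot\Sigma=k$. Since $\oH^0(P,N_q)=0$, we have $k\geq1$.
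\end{proof}

\subsection{The degeneration}
Fix a good triple $q$ and a form $f_0\in\sA_q$, defining a cubic $X_0$. Let $U$ be a small ball around $f_0$ in the space
\[
I_3\oplus\C\,y_1y_2y_3,
\]
and let $t\colon U\to\C$ be the coefficient of $y_1y_2y_3$. The universal cubic $\sX\to U$ is a submersion near $P\subset X_0$. After shrinking $U$, the plane $P$ therefore extends to a family of differentiable submanifolds of the fibres. This family defines a class in $\oH^4(\sX,\Z)$. We still denote by $P$ this class and its restrictions to the fibres, and we put $Q=h^2-P$. These restrictions need not be Hodge classes when $t\neq0$.

\begin{proposition}\label{prop:degeneration}
Let $T\to U$ be a holomorphic map from an irreducible complex space, whose image contains $f_0$ and a smooth cubic with $t\neq0$. Let $b\in T$ be very general and let $\Sigma$ be an effective two-cycle on the corresponding cubic $X_b$. Then $\Sigma$ specialises to a cycle $\pi_*\Sigma'+aP$ on $X_0$, where $a\geq0$, the cycle $\Sigma'$ is effective on $X'$, and
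\[
Q\cdot\Sigma\geq D^2\cdot\Sigma'\geq0.
\]
\end{proposition}
\begin{proof}
Let $\sY\to\sX$ be the blow-up of $P\times\{t=0\}$, with exceptional divisor $\sW$. The centre is a submanifold of the smooth locus of $\sX$. Differentiating the equation of $\sX$, we see that its normal bundle restricts to $N_q$ over $f_0$. The fibre of $\sY$ over $f_0$ is thus the union of $X'$ and $W_q$, while the fibres with $t\neq0$ are unchanged and disjoint from $\sW$.

Consider the class
\[
\beta=Q-2h\sW\in\oH^4(\sY,\Z).
\]
It restricts to $Q$ on $X_b$. We have $\sW|_{X'}=E$, so (\ref{eqn:Q}) gives
\[
\beta|_{X'}=D^2.
\]
We also have $\sW|_{W_q}=-\xi$, and $Q|_P=-2h^2$ because $Q\cdot P=-2$. Hence
\[
\beta|_{W_q}=2h(\xi-h).
\]

By Lemma~\ref{lemma:specialise} applied to $\sY\times_UT$, the cycle $\Sigma$ specialises to $\Sigma'+\Sigma''$, with $\Sigma'$ effective on $X'$ and $\Sigma''$ effective on $W_q$. The image of $\Sigma''$ in $X_0$ is a non-negative multiple of $P$. As $\Sigma$ and $\Sigma'+\Sigma''$ are homologous in $\sY$, we obtain
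\[
Q\cdot\Sigma=D^2\cdot\Sigma'+2h(\xi-h)\cdot\Sigma''.
\]
Both terms are non-negative, since $D$ is nef and $q$ is good.
\end{proof}

\subsection{Choice of the special fibre}
We now need to find degenerations of this kind inside a given Hassett divisor. The first point is that imposing a Hodge class on $X_0$ puts no restriction on $q$.

\begin{lemma}\label{lemma:NL}
Suppose that the $q_i$ have no common zero. Then a very general member of $\sA_q$ is smooth, and its lattice of Hodge classes has rank two. Moreover, some member of $\sA_q$ has a single node.
\end{lemma}
\begin{proof}
All members are smooth along $P$, and $(I^2)_3$ embeds $\P^5\setminus P$. By Bertini's theorem and biduality, the singular members form an irreducible proper closed subset of $\sA_q$, and if this subset is a hypersurface, then its general member has a single node. So the monodromy group of the smooth members is trivial if the subset is not a hypersurface, and otherwise it is generated by one conjugacy class of Picard--Lefschetz reflections.

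The universal cubic over $\sA_q$ is a smooth variety. The complement of $P\times\sA_q$ in it is an affine bundle over $\P^5\setminus P$, and so has the homotopy type of $\P^2$. By the Gysin sequence, the universal cubic has fourth Betti number at most two. The global invariant cycle theorem (\cite[Th\'eor\`eme~4.1.1]{Deligne}) now shows that $h^2$ and $P$ span the invariant part of $\Lambda_\Q$. In particular the monodromy is not trivial, which proves the last statement.

Let $V\subset\Lambda_\Q$ be the space of Hodge classes of a very general member. It is preserved by the monodromy, so each vanishing cycle lies in $V$ or in $V^\perp$. As the reflections are conjugate, the same alternative holds for all of them. If they all lay in $V$, then the non-zero space $V^\perp$ would consist of invariant classes orthogonal to $h^2$ and $P$, which is impossible. So they all lie in $V^\perp$, and $V$ consists of invariant classes.
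\end{proof}

For $z\in\Lambda_\R$, let $z_\perp$ be the projection of $z$ to $\langle h^2,P\rangle^\perp$, and put
\[
J(z)=3P\cdot z-\deg z.
\]
We have $J(h^2)=0$ and $J(P)=8$. The projections of $z$ and $P$ to $(h^2)^\perp$ have squares $\frac13\disc z$ and $\frac83$, and their product is $\frac13J(z)$. Hence
\begin{equation}\label{eqn:J}
8\disc z=J(z)^2+24z_\perp^2\qquad\text{and}\qquad 3Q\cdot z=2\deg z-J(z).
\end{equation}

\begin{proposition}\label{prop:existence}
Let $d>6$ be even, and let $j$ be a positive integer such that $j^2\equiv-d\pmod3$ and $j^2\leq8d-48$. Then there exist a good triple $q$, a form $f_0\in\sA_q$, a map $T\to U$ as in Proposition~\ref{prop:degeneration}, and a constant marking $\gamma$ of the smooth fibres over $T$, such that
\[
\disc\gamma=d\qquad\text{and}\qquad J(\gamma)=j.
\]
If $j^2<8d-48$, we may moreover take $X_0$ smooth with $A(X_0)=\langle h^2,P,\gamma\rangle$.
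\end{proposition}
\begin{proof}
We first construct $f_0$ and $\gamma$, in two cases, and then $T$.

{\bf (1)} Suppose that $j^2<8d-48$ or that $8$ does not divide $j$. Let $P,P'\in\Lambda$ be the classes of two disjoint planes in a smooth cubic, for instance the Fermat cubic. The lattice $\langle h^2,P,P'\rangle$ has discriminant $21$, so it is primitive. Its orthogonal complement is even of signature $(18,2)$, with cyclic discriminant group. By \cite[Corollary~1.13.5]{Nikulin}, this complement contains classes $u,v$ with $u^2=v^2=0$ and $u\cdot v=1$. Put
\[
\gamma=-jP'+u+\frac{d-8j^2}{6}\,v.
\]
This class is integral by the congruences on $d$ and $j$, and it satisfies $\disc\gamma=d$ and $J(\gamma)=j$. The lattice $M=\langle h^2,P,\gamma\rangle$ is primitive, because $\gamma\cdot v=1$. It is positive definite, because $24\gamma_\perp^2=8d-j^2\geq48$.

We claim that no $z\in M$ has discriminant $2$ or $6$. Let $a$ be the coefficient of $\gamma$ in $z$. If $a=0$, then $\disc z$ is divisible by $8$. If $a\neq0$, then (\ref{eqn:J}) gives
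\[
8\disc z=J(z)^2+a^2(8d-j^2)\geq48.
\]
Equality forces $a=\pm1$, $j^2=8d-48$ and $J(z)=0$. Since $J(z)\equiv aj\pmod8$, this is the case we have excluded.

A very general point of $\Omega$ orthogonal to $M$ has Hodge lattice $M$. By items (1) and (2) of Theorem~\ref{thm:periods}, there is thus a smooth cubic with Hodge lattice $M$ in which $P$ is the class of a plane. Choose coordinates so that its equation $f_1$ lies in $I_3$. Near $f_1$, the locus in $I_3$ where $\gamma$ remains a Hodge class is defined by one equation. By Lemma~\ref{lemma:NL}, this equation does not vanish identically on the fibre through $f_1$ of the linear map $f\mapsto q(f)$. By Weierstrass preparation, each irreducible component of the locus through $f_1$ maps onto a neighbourhood of $q(f_1)$. Let $f_0$ be a very general point of such a component. Then $A(X_0)=M$, and $q(f_0)$ is good by Lemma~\ref{lemma:good}.

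{\bf (2)} Suppose that $j=8k$ and $j^2=8d-48$, that is, $d=8k^2+6$. Choose a good triple $q$ and, by Lemma~\ref{lemma:NL}, a form $f_0\in\sA_q$ with a single node. The node is not on $P$, so the vanishing cycle satisfies $\delta\cdot P=0$. Put
\[
\gamma=\delta+kP.
\]
Then $\disc\gamma=d$ and $J(\gamma)=j$. As $\gamma\cdot\delta=2$, the index of $\Z h^2+\Z\gamma$ in its saturation divides $2$. Its square divides $d$, so the index is $1$. The class $\delta$ is a Hodge class for the limit period of $f_0$. So is $P$, because $f_0$ is a limit of smooth cubics containing $P$.

{\bf (3)} In both cases, let $B$ be as in Theorem~\ref{thm:periods}(3), let $B_U\subset B$ be the preimage of $U$, and let $0\in B_U$ be the point over $f_0$. By (\ref{eqn:basis}), the action map from $\mathrm{GL}_6\times U$ to the space of cubic forms is a submersion at $(1,f_0)$. Hence the period map $B_U\to\Omega$ is still open at $0$.

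The class $\gamma$ is a Hodge class at $0$. Modulo $h^2$ it is not proportional to $P$, since $\gamma_\perp\neq0$. In case (2) it is not proportional to $\delta$ either, since $J(\delta)=0$. So there are points of $B_U$ arbitrarily close to $0$ at which $\gamma$ is a Hodge class, while $P$ is not and, in case (2), neither is $\delta$. Such points correspond to smooth cubics with $t\neq0$. We take for $T$ an irreducible component of the Hodge locus of $\gamma$ in $B_U$ that contains $0$ and one of these points.
\end{proof}

\section{When is a class of codimension two pseudoeffective?}\label{section:cone}

For a marking $\gamma$ of discriminant $d$, we define
\[
j(\gamma)=\max\{j\in\Z\mid j\equiv-\deg\gamma\ (\mathrm{mod}\ 3)\text{ and }j^2\leq8d-48\}.
\]
Thus $j(\gamma)>\sqrt{8d-48}-3\geq1$.

\begin{theorem}\label{thm:cone}
Let $X$ be a very general cubic fourfold in $\sC_d$, and let $h^2,\gamma$ be a basis of $A(X)$. Then
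\[
\sqrt{2d-12}-\frac32\;<\;\frac{j(\gamma)}2\;\leq\;\eps(\gamma)\;\leq\;\sqrt{2d}.
\]
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:ruled}, only the middle inequality remains to be proved. Apply Proposition~\ref{prop:existence} with $j=j(\gamma)$, and let $b\in T$ be very general. The marking of $X_b$ has discriminant $d$, and by the definition of $J$ its degree is congruent to $-j$, hence to $\deg\gamma$, modulo $3$. By Theorem~\ref{thm:Hassett}, the marked cubic $X_b$ belongs to the irreducible family in which $(X,\gamma)$ is very general.

Let $(e,n)$ be the class of an effective cycle on $X$. By Lemma~\ref{lemma:specialise}, it is also the class of an effective cycle on $X_b$. Proposition~\ref{prop:degeneration} and (\ref{eqn:J}) give
\[
0\leq3Q\cdot(e,n)=2e-jn.
\]
This inequality passes to the closed cone $\Psef^2(X)$, and so $\eps(\gamma)\geq j/2$.
\end{proof}

\begin{corollary}\label{cor:degree}
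Let $X$ be very general in $\sC_d$. A surface in $X$ whose class is not a multiple of $h^2$ has degree greater than $\sqrt{2d-12}-\frac32$. Moreover, as $\Sigma$ ranges over all surfaces in $X$,
\[
\sup_\Sigma\frac{\Sigma^2}{(\deg\Sigma)^2}=\frac12+O(d^{-1/2})\qquad\text{for }d\to\infty.
\]
\end{corollary}
\begin{proof}
The class of a surface is $(e,n)$ with $n\in\Z$, and the first statement is the theorem applied to $\pm\gamma$. By (\ref{eqn:pairing}), the supremum equals $\frac13(1+d/\eps^2)$, where $\eps$ is the smaller of $\eps(\gamma)$ and $\eps(-\gamma)$.
\end{proof}

\begin{corollary}\label{cor:exact}
Let $X$ be very general in $\sC_d$, and suppose that $2d-e^2\in\{12,15\}$ for a positive integer $e$. Choose the sign of $\gamma$ so that $\deg\gamma\equiv e\pmod3$. Then $\eps(\gamma)=e$.

In particular, in each of the cases
\begin{itemize}
\item $d=18k^2+6$ and $e=6k$, with $k\geq1$;
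\item $d=18k^2+18k+12$ and $e=6k+3$, with $k\geq0$,
\end{itemize}
the cone $\Psef^2(X)$ is spanned by $(e,\pm1)$ and the cone $\Nef^2(X)$ is spanned by $(d/e,\pm1)$.
\end{corollary}
\begin{proof}
The sign can be chosen as stated because $e^2\equiv2d\equiv(\deg\gamma)^2\pmod3$. We have $2e\equiv-\deg\gamma\pmod3$ and $(2e)^2\leq8d-48$, so $j(\gamma)\geq2e$ and $\eps(\gamma)\geq e$. The opposite inequality is Proposition~\ref{prop:ruled}(2). In the two series, $e$ is divisible by $3$ and the argument applies to both $\gamma$ and $-\gamma$. The nef cone is then given by (\ref{eqn:pairing}).
\end{proof}

\begin{example}\label{example:small}
For $d=8$ the corollary applies with $e=1$ and with $e=2$, and the boundary rays of $\Psef^2(X)$ are spanned by the plane and by a quadric. For $d=12$ we get $\eps(\pm\gamma)=3$, and they are spanned by the two classes of cubic scrolls. For $d=24$ the pseudoeffective cone is spanned by $(6,\pm1)$, and the nef cone by $(4,\pm1)$.
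\end{example}

\begin{example}\label{example:Veronese}
Let $d=20$. Then $X$ contains a Veronese surface (\cite[Section~4.1]{Hassett}), whose class $\gamma$ is a marking of degree $4$. As $j(\gamma)=8$, Theorem~\ref{thm:cone} gives $\eps(\gamma)=4$, while Corollary~\ref{cor:exact} gives $\eps(-\gamma)=5$.

By Theorem~\ref{thm:ample}, the closed cone of curves of $F$ is generated by integral classes of square at least $-\frac52$. These correspond to classes $(e,n)$ with $n\in\Z$ and $e^2-40n^2\geq-15$, so that $e\geq5|n|$. The Veronese surface therefore lies outside the closed cone spanned by ruled surfaces.
\end{example}

\section{When is every nef class pseudoeffective?}\label{section:nef}

\begin{theorem}\label{thm:nef}
Let $X$ be a very general cubic fourfold in $\sC_d$. The following conditions are equivalent:
\begin{enumerate}
\item every nef class of codimension two on $X$ is pseudoeffective;
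\item $d=8$, $12$ or $20$.
\end{enumerate}
For $d=20$ we have $\Psef^2(X)=\Nef^2(X)$. For $d\neq8,12,20$, every non-zero pseudoeffective class lies in the interior of $\Nef^2(X)$, and in particular any two surfaces in $X$ meet.
\end{theorem}
\begin{proof}
By (\ref{eqn:pairing}), the nef cone is spanned by $(d/\eps(-\gamma),1)$ and $(d/\eps(\gamma),-1)$. We must therefore show that $\eps(\gamma)\eps(-\gamma)$ is smaller than $d$ for $d=8,12$, equal to $d$ for $d=20$, and greater than $d$ otherwise. For $d=8$, $12$ and $20$ the product is $2$, $9$ and $20$, by Examples~\ref{example:small} and~\ref{example:Veronese}.

The function $\sqrt{2d-12}-\sqrt d$ is increasing and exceeds $\frac32$ at $d=32$. So Theorem~\ref{thm:cone} gives $\eps(\pm\gamma)>\sqrt d$ for $d\geq32$. For the remaining discriminants we have
\[
\begin{array}{c|ccccc}
d&14&18&24&26&30\\ \hline
j(\gamma)\,j(-\gamma)&7\cdot8&9\cdot9&12\cdot12&10\cdot11&12\cdot12
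\end{array}
\]
and the product is greater than $4d$, except for $d=14$, where it equals $4d$. This case is settled by Proposition~\ref{prop:Pfaffian} below.
\end{proof}

To treat $d=14$ we need to understand the surfaces on which $Q$ is small compared with the degree. We keep the notation of Section~\ref{section:plane}.

\begin{lemma}\label{lemma:index}
Let $X_0$ be a smooth cubic fourfold with $A(X_0)=\langle h^2,P,P'\rangle$, where $P$ and $P'$ are disjoint planes, and put $\nu=P'_\perp$. For every $\eta>0$ there is a constant $c$ such that
\[
|\nu\cdot\Sigma|\leq\eta\deg\Sigma+c\,Q\cdot\Sigma
\]
for all irreducible surfaces $\Sigma\neq P$ in $X_0$.
\end{lemma}
\begin{proof}
{\bf (1)} We first recall the geometry of the quadric fibration $X'\to\P^2$, following \cite[Section~1]{Voisin}. By (\ref{eqn:J}) we have $\nu^2=\frac{21}8$, and a class $z\in A(X_0)$ with $z_\perp=a\nu$ satisfies $8\disc z=J(z)^2+63a^2$. A plane meeting $P$ along a line would have $\disc z=8$ and $J(z)=-4$, so there is no such plane. Hence all the fibres have rank at least three, and the discriminant is a smooth sextic.

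Let $S\to\P^2$ be the K3 surface branched along this sextic. The lines in the fibres are parametrised by a $\P^1$-bundle $G\to S$, on whose fibres the Pl\"ucker class $g$ has degree $2$. Let $\sL\to G$ be the universal line. The natural map $p\colon\sL\to X'$ is finite of degree two, except over the curve of vertices of the singular quadrics. The preimage $Z_0$ of this curve is an irreducible surface, isomorphic to the restriction of $G$ to the ramification curve of $S\to\P^2$. We use the same letter for a class and for its pullbacks.

By \cite[Section~1, Proposition~2]{Voisin}, for $z\in\langle h^2,P\rangle^\perp$ the restriction of $\alpha(z)$ to $G$ comes from $S$. This identifies $\langle h^2,P\rangle^\perp_\Q$ with $D^\perp\subset\oH^2(S,\Q)$ as Hodge structures, changing the sign of the intersection form. Let $\tau$ be the class corresponding to $\nu$. Then $\Pic(S)_\Q$ is spanned by $D$ and $\tau$, with
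\[
D^2=2,\qquad D\cdot\tau=0,\qquad\tau^2=-\tfrac{21}8.
\]
The preimage in $S$ of every line of $\P^2$ is irreducible. Indeed, a component $\ell$ of a reducible preimage would satisfy $(\ell-\frac12D)\cdot D=0$ and $(\ell-\frac12D)^2=-\frac52$, but $\frac{20}{21}$ is not a rational square.

{\bf (2)} Let $\Sigma'\subset X'$ be the strict transform of $\Sigma$. We claim that on $\sL$ we have
\begin{equation}\label{eqn:nu}
\tau g\cdot p^*\Sigma'=-2\,\nu\cdot\Sigma.
\end{equation}
The class of $\Sigma'$ is the sum of $\frac{\nu\cdot\Sigma}{\nu^2}\,\nu$ and a combination $z$ of $h^2$, $hE$ and $E^2$. By the definition of $\tau$, we have $\tau g\cdot p^*\nu=2\tau^2=-2\nu^2$. The push-forward of $g\cdot p^*z$ to $S$ remains algebraic under all deformations of the pair $(X_0,P)$. For a very general deformation $S$ has Picard number one, so this push-forward is a multiple of $D$. Hence $\tau g\cdot p^*z=0$, which proves the claim.

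Since $p^{-1}(\Sigma')$ has dimension two, the cycle $p^*\Sigma'$ is effective. The surface $Z_0$ has intersection zero with every class pulled back from $X'$. It also has intersection zero with $\tau g$, because the ramification curve has class $3D$. We may therefore ignore $Z_0$. Every other component $Z$ of $p^*\Sigma'$ dominates $\Sigma'$, and so is not contained in $p^{-1}(E)$.

{\bf (3)} We now estimate $\tau g\cdot Z$, with constants independent of $Z$. The class $H=h+D=2D+E$ is ample on $X'$, and $g+H$ is ample on $\sL$. For a sufficiently large integer $c_1$, the line bundle $c_1H-g$ is globally generated outside $Z_0$. Hence
\begin{equation}\label{eqn:c1}
0\leq gH\cdot Z\leq c_1H^2\cdot Z.
\end{equation}

The fibre of $p^{-1}(E)\to P$ over a point $y$ maps into the preimage in $S$ of the line $\sum x_iq_i(y)=0$. That preimage is irreducible, so $\tau$ is numerically trivial on the fibre. Given $\theta>0$, the classes $\theta(g+H)\pm\tau$ are thus relatively ample on $p^{-1}(E)$ over $P$, and they become ample after adding $c_2h$, for some $c_2=c_2(\theta)$. We intersect them with the effective cycle $E\cdot Z$. Since $\tau D$ is numerically trivial and $H-E=2D$ is nef, we obtain
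\begin{equation}\label{eqn:c2}
|\tau H\cdot Z|=|\tau E\cdot Z|\leq\theta(c_1+1)\,H^2\cdot Z+c_2\,hE\cdot Z.
\end{equation}

On a resolution of $Z$ we have $H^2>0$. Write $\tau=aH+\tau'$ and $g=bH+g'$ there, with $\tau'$ and $g'$ orthogonal to $H$. Then $0\leq b\leq c_1$ by (\ref{eqn:c1}), and $-g'^2\leq b^2H^2$ because $g$ is nef. By the Hodge index theorem,
\[
(\tau'\cdot g')^2\leq\tau'^2\,g'^2\leq b^2\bigl((\tau\cdot H)^2-\tau^2H^2\bigr).
\]
On $\sL$ the class $\tau^2$ is numerically equivalent to $-\frac{21}{16}D^2$. It follows that
\begin{align*}
|\tau g\cdot Z|&\leq2c_1|\tau H\cdot Z|+c_1\sqrt{\tfrac{21}{16}(D^2\cdot Z)(H^2\cdot Z)}\\
&\leq2c_1|\tau H\cdot Z|+c_1\theta\,H^2\cdot Z+c_1\theta^{-1}D^2\cdot Z.
\end{align*}
Combining this with (\ref{eqn:c2}), we find a constant $c_3$ independent of $\theta$, and a constant $c_4=c_4(\theta)$, such that
\[
|\tau g\cdot Z|\leq c_3\theta\,H^2\cdot Z+c_4\,(D^2+2hE)\cdot Z.
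\]
Sum over the components of $p^*\Sigma'$, with multiplicities. By (\ref{eqn:nu}) and (\ref{eqn:Q}), we get
\[
|\nu\cdot\Sigma|\leq c_3\theta\,H^2\cdot\Sigma'+c_4\,Q\cdot\Sigma.
\]
Finally $H^2\cdot\Sigma'\leq4\deg\Sigma$, because $4h^2-H^2=E(2h+H)$. It suffices to take $\theta$ small.
\end{proof}

\begin{proposition}\label{prop:Pfaffian}
Let $X$ be very general in $\sC_{14}$, and choose the marking $\gamma$ with $\deg\gamma\equiv2\pmod3$. Then $\eps(-\gamma)=4$ and $\eps(\gamma)>\frac72$.
\end{proposition}
\begin{proof}
The first statement is Corollary~\ref{cor:exact}. For the second, apply Proposition~\ref{prop:existence} with $d=14$ and $j=7$. Then $X_0$ is smooth and $A(X_0)=\langle h^2,P,\gamma\rangle$. Adding a multiple of $h^2$ to $\gamma$, we may assume that $\deg\gamma=2$, so that $\gamma^2=6$ and $P\cdot\gamma=3$. The class $P'=\gamma-P$ has degree $1$ and square $3$, and $P\cdot P'=0$. By Theorem~\ref{thm:periods}(2) it is the class of a plane disjoint from $P$. Thus Lemma~\ref{lemma:index} applies to $X_0$. Put $Q'=h^2-P'$.

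Let $z=(e,n)$ be the class of an effective cycle on $X$. Since $\gamma=P+P'$, we have
\[
m:=\tfrac13(2e-7n)=Q\cdot z=Q'\cdot z\qquad\text{and}\qquad\nu\cdot z=\tfrac{21}8n.
\]
As in the proof of Theorem~\ref{thm:cone}, we specialise the cycle to $X_b$ and then, by Proposition~\ref{prop:degeneration}, to $X_0$. Write the limit as $aP+a'P'+\Gamma$, where $a,a'\geq0$ and $\Gamma$ is effective with no component equal to $P$ or $P'$. As $D^2\cdot P'=1$, the inequality of Proposition~\ref{prop:degeneration} gives $a'\leq m$. We have
\[
m=a-2a'+Q'\cdot\Gamma\qquad\text{and}\qquad m=-2a+a'+Q\cdot\Gamma,
\]
and $Q'\cdot\Gamma\geq0$ by (\ref{eqn:Q}) applied to $P'$. The first equality gives $a\leq3m$, and then the second gives $Q\cdot\Gamma\leq7m$.

We now apply Lemma~\ref{lemma:index} to the components of $\Gamma$, with $\eta=\frac12$. This yields
\[
\tfrac{21}8n=\tfrac{21}8a'+\nu\cdot\Gamma\leq\tfrac12e+c'(2e-7n),
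\]
with a constant $c'$ independent of $z$. The inequality between the outer terms is linear in $(e,n)$, so it holds on all of $\Psef^2(X)$. It fails for $(e,n)=(\frac72,1)$, and therefore $\eps(\gamma)>\frac72$.
\end{proof}

\begin{remark}
A very general cubic in $\sC_{14}$ is Pfaffian and contains quartic scrolls and quintic del Pezzo surfaces (\cite[Section~4.1]{Hassett}). By the proposition, the quartic scrolls span one boundary ray of $\Psef^2(X)$. For the other ray we only know that $\frac72<\eps(\gamma)\leq5$, and we do not know whether it is spanned by the del Pezzo surfaces.
\end{remark}

\begin{thebibliography}{DELV}

\bibitem[BHT]{BHT}
A.~Bayer, B.~Hassett and Yu.~Tschinkel, \emph{Mori cones of holomorphic symplectic varieties of K3 type}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015), 941--950.

\bibitem[BD]{BD}
A.~Beauville and R.~Donagi, \emph{La vari\'et\'e des droites d'une hypersurface cubique de dimension 4}, C. R. Acad. Sci. Paris S\'er. I \textbf{301} (1985), 703--706.

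\bibitem[CM]{CM}
C.~Ciliberto and R.~Miranda, \emph{Degenerations of planar linear systems}, J. Reine Angew. Math. \textbf{501} (1998), 191--220.

\bibitem[DELV]{DELV}
O.~Debarre, L.~Ein, R.~Lazarsfeld and C.~Voisin, \emph{Pseudoeffective and nef classes on abelian varieties}, Compos. Math. \textbf{147} (2011), 1793--1818.

\bibitem[DM]{DM}
O.~Debarre and E.~Macr\`i, \emph{On the period map for polarized hyperk\"ahler fourfolds}, Int. Math. Res. Not. (2019), 6887--6923.

\bibitem[Del]{Deligne}
P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[GvG]{GvG}
F.~Galluzzi and B.~van Geemen, \emph{The two extremal rays of some Hyper-K\"ahler fourfolds}, arXiv:2501.09578.

\bibitem[Has]{Hassett}
B.~Hassett, \emph{Special cubic fourfolds}, Compos. Math. \textbf{120} (2000), 1--23.

\bibitem[HT]{HT}
B.~Hassett and Yu.~Tschinkel, \emph{Rational curves on holomorphic symplectic fourfolds}, Geom. Funct. Anal. \textbf{11} (2001), 1201--1228.

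\bibitem[Hir]{Hirschowitz}
A.~Hirschowitz, \emph{Le groupe de Chow \'equivariant}, C. R. Acad. Sci. Paris S\'er. I \textbf{298} (1984), 87--89.

\bibitem[Laz]{Laza}
R.~Laza, \emph{The moduli space of cubic fourfolds via the period map}, Ann. of Math. \textbf{172} (2010), 673--711.

\bibitem[Loo]{Looijenga}
E.~Looijenga, \emph{The period map for cubic fourfolds}, Invent. Math. \textbf{177} (2009), 213--233.

\bibitem[Mon]{Mongardi}
G.~Mongardi, \emph{A note on the K\"ahler and Mori cones of hyperk\"ahler manifolds}, Asian J. Math. \textbf{19} (2015), 583--591.

\bibitem[Nik]{Nikulin}
V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.

\bibitem[Nue]{Nuer}
H.~Nuer, \emph{Unirationality of moduli spaces of special cubic fourfolds and K3 surfaces}, Algebr. Geom. \textbf{4} (2017), 281--289.

\bibitem[Ott]{Ottem}
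J.~C.~Ottem, \emph{Nef cycles on some hyperk\"ahler fourfolds}, arXiv:1505.01477.

\bibitem[Voi]{Voisin}
C.~Voisin, \emph{Th\'eor\`eme de Torelli pour les cubiques de $\P^5$}, Invent. Math. \textbf{86} (1986), 577--601; erratum, ibid. \textbf{172} (2008), 455--458.

\bibitem[Zuc]{Zucker}
S.~Zucker, \emph{The Hodge conjecture for cubic fourfolds}, Compos. Math. \textbf{34} (1977), 199--209.

\end{thebibliography}

\end{document}
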